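\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\name}[1]{\langle #1\rangle}
\newcommand{\LEX}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\bb}{\mathsf b}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kind}{kind}
\DeclareMathOperator{\mode}{mode}
\DeclareMathOperator{\prev}{prev}
\DeclareMathOperator{\col}{col}
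\DeclareMathOperator{\out}{out}

\begin{document}

\title{Strong Equivalence of TAG and CCG with a Fixed Rule System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tree-adjoining grammar (TAG) and combinatory categorial grammar (CCG)
generate the same tree languages up to relabeling, but the known
translation tailors the combinatory rules to the given TAG. It is
shown that the rules can be chosen once and for all. A single system
of 40 rules over five atoms, of degree at most~2 and with target
restrictions only, generates every TAG tree language from a suitable
lexicon without entries for the empty string. If the set of atoms may
grow, then prefix-closed CCG with first-order lexical categories of
arity at most~2 is also sufficient, and this arity is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Combinatory categorial grammar (CCG)~\cite{ste00} describes a language
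by a lexicon, which equips words with categories, and by rules, which
combine the categories of adjacent phrases. A category consists of a
target and a stack of arguments. An application rule cancels the
topmost argument, and a composition rule of degree~$k$ replaces it by
$k$~arguments of the neighboring category. Like tree-adjoining grammar
(TAG), CCG is one of the standard mildly context-sensitive formalisms.

In linguistic work the rules are meant to be the same for all
languages, so that grammars differ only in their
lexicons~\cite{ste00,bal02}. The theorems that identify CCG with TAG
concern a more liberal setting, in which every grammar brings its own
rule restrictions. This gap is discussed in~\cite{kks15,ksj18}.

On strings, the equivalence of the two formalisms is due to
Vijay-Shanker and Weir~\cite{vw94,wei88}. Their grammars have specific
rules and $\eps$-entries, which are lexicon entries for the empty
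string. Kuhlmann, Koller, and Satta~\cite{kks10,kks15} examined the
role of the restrictions. They consider prefix-closed grammars, in
which a permitted composition remains permitted when it transfers
fewer arguments. With restrictions on targets and with $\eps$-entries,
these grammars still generate all string languages of TAG. Without
restrictions on targets they do not. In particular, the unrestricted
rules are too weak to serve as a common rule system.

On trees, Kuhlmann, Maletti, and Schiffer~\cite{kms22} proved that the
relabeled derivation trees of a CCG can be generated by a TAG, and
that rules of degree at most~$1$ yield only regular tree languages.
The converse is the main theorem of Maletti and Schiffer~\cite{ms22},
which is the closest earlier work and the strongest result of this
kind that we know. For every TAG they build a strongly equivalent CCG
without $\eps$-entries that has rules of degree at most~$2$ and
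first-order lexical categories of arity at most~$3$. Its rules list
the transitions of a push-down automaton obtained from the TAG. They
thus depend on the TAG, and in general they are not prefix-closed.

We strengthen this theorem in two ways. Our main result
(Theorem~\ref{thm:main}) is that \emph{one fixed rule system suffices
for all TAG}. It has five atoms. Each of four atoms forbids, as a
target, one of forward application, backward application, forward
composition of degree~$2$, and backward composition of degree~$2$.
Apart from this, all rules of degrees $0$ and~$2$ are available
without restriction. No $\eps$-entries are used. If the generated
trees share their root label, as they do for a TAG with a start
symbol, then the initial atom is fixed as well and only the lexicon
varies. Otherwise every further root label receives a complex initial
category. To our knowledge no fixed finite rule system with the power
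of TAG was known before, even for strings.

The lexicons of the main theorem contain higher-order categories,
which is unavoidable for a fixed rule system. Our second result
(Theorem~\ref{thm:first}) stays with first-order categories and
degree~$2$. It lowers the lexical arity from~$3$ to the optimal
value~$2$ and makes the rules prefix-closed. Finally, we prove that no
prefix-closed CCG with only target restrictions generates a certain
TAG tree language (Theorem~\ref{thm:lower}). The two forms of rule
control in our results therefore cannot be had at the same time.

From~\cite{ms22} we adopt the plan of cutting trees into spines,
describing the spines by a push-down device, and keeping its stack in
the primary categories. The difficulty with fixed rules is that a
finished subtree may consume an argument that it ought to hand over to
its parent. This is the rebracketing exploited in~\cite{kks15}. To
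prevent it, we show that the spines can be rerouted so that each
subtree is built without the one rule that its parent needs next. The
target of the subtree then forbids that rule. Marking atoms in order
to control rules goes back to~\cite{vw94}. Coding many atoms by
complex categories is familiar from Lambek grammars; see, for
example,~\cite{kuz12}.

\section{Preliminaries}

For an alphabet~$\Gamma$ we write $\Gamma^k$ and $\Gamma^{\leq k}$ for
the strings of length exactly~$k$ and at most~$k$. The empty string
is~$\eps$. Standard facts on context-free languages can be found
in~\cite{abb97}.

\subsection{Tree Languages}
Let $\Delta$ be an alphabet of labels. A \emph{tree} is a leaf
$a \in \Delta$ or has the form $a(t,t')$ with $a \in \Delta$ and trees
$t,t'$. A \emph{relabeling} applies one map to all labels of a tree.
The \emph{yield} of a tree is the string of its leaf labels. The set
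of \emph{directions} or \emph{slashes} is $D = \{/,\bs\}$, and
$\bar d$ is the direction opposite to~$d$. We put
\[ a_{/}(t,t') = a(t,t') \qquad\text{and}\qquad a_{\bs}(t,t') = a(t',t). \]

\subsection{Combinatory Categorial Grammar}
We use the formalism of~\cite{ms22}. A \emph{category} over a finite
set~$A$ of \emph{atoms} has the form
$a\,|_1\,c_1 \cdots |_k\,c_k$ with $a \in A$, slashes $|_i \in D$, and
categories~$c_i$. It has \emph{target}~$a$,
\emph{arguments}~$|_i\,c_i$, and \emph{arity}~$k$. It is
\emph{first-order} if all~$c_i$ are atoms. If $\gamma$ is a sequence
of arguments, then $c\gamma$ is the category obtained by
appending~$\gamma$ to~$c$.

An \emph{instance} of degree~$k$ combines a \emph{primary}
category~$c\,|\,b$ and a \emph{secondary} category~$b\gamma$, where
$\gamma$ consists of $k$~arguments, into the \emph{output}~$c\gamma$:
\[ c/b \quad b\gamma \;\Rightarrow\; c\gamma \quad\text{(forward)},
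   \qquad\qquad
   b\gamma \quad c\bs b \;\Rightarrow\; c\gamma \quad\text{(backward)}. \]
Its \emph{direction} is the slash~$|$, and its \emph{target} is the
target of~$c$. It is an \emph{application} if $k = 0$ and a
\emph{composition} otherwise. A \emph{rule} permits all instances with
a prescribed target, direction, degree, and sequence of slashes
in~$\gamma$. It may additionally prescribe~$b$ or some of the
categories in~$\gamma$. If it does not, then it has \emph{only a
target restriction}. A \emph{rule system}~$(A,R)$ has a finite set~$R$
of rules. It is \emph{prefix-closed} if deleting the last argument
of~$\gamma$ from a permitted composition always gives a permitted
instance.

A \emph{CCG} $\GG = (\Sigma,A,R,I,\LEX)$ consists of an input
alphabet~$\Sigma$, a rule system~$(A,R)$, a finite set~$I$ of
\emph{initial categories}, and a finite \emph{lexicon}~$\LEX$ of pairs
of an input symbol and a category. There are no $\eps$-entries.
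Initial categories are atoms unless we say otherwise. A
\emph{derivation} is a tree of categories whose leaves are lexical and
whose branchings are permitted instances. It is \emph{successful} if
its root is initial. The string language of~$\GG$ is obtained from the
yields of the successful derivations by replacing each category by an
input symbol that is paired with it.

A \emph{category relabeling} is a map~$\rho$ from categories
to~$\Delta$ whose value depends only on the target and on the last
argument, if there is one. The CCG \emph{generates} a tree
language~$T$ if some category relabeling maps the set of successful
derivations onto~$T$.

\subsection{Tree-adjoining Grammars}
A \emph{TAG tree language} is a relabeling of a set of binary trees
generated by a non-strict TAG. By Kepser and Rogers~\cite{kr11}, TAG
can be replaced here by simple monadic context-free tree grammar
(sCFTG). Such a grammar has nullary nonterminals, which are rewritten
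to trees, and unary nonterminals, which are rewritten to trees with
exactly one hole~$\Box$. The hole receives the subtree below the
rewritten nonterminal. We rely on the following results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every TAG tree language is a relabeling of the language of an
  sCFTG all of whose productions have one of the forms
  \[ n \to \alpha, \quad n \to b(\alpha), \quad b \to b'(b''(\Box)),
     \quad b \to \sigma(\Box,n), \quad b \to \sigma(n,\Box), \]
  where $n$ is a nullary nonterminal, $b,b',b''$ are unary
  nonterminals, and $\alpha,\sigma$ are terminals
  \textup{(\cite{fk00}, \cite[Theorem~4.5]{ms22})}.
\item Every tree language generated by a CCG is a TAG tree language
  \textup{(\cite{kms22}, \cite[Theorem~8.2]{ms22})}.
\item The string languages of TAG that do not contain~$\eps$ are
  exactly the sets of yields of TAG tree languages, and exactly the
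  string languages of CCG \textup{(\cite[Corollary~8.4 and its
  proof]{ms22})}.
\end{enumerate}
\end{theorem}

\section{Stack Machines}

Spines will be read by push-down automata that have no states and
whose topmost stack symbol determines the next letter.

\begin{definition}
A \emph{stack machine} over an alphabet~$\Theta$ consists of
\begin{enumerate}[label=(\roman*)]
\item a finite set~$\Gamma$ of \emph{symbols},
\item a letter $\theta(X) \in \Theta$ for each $X \in \Gamma$, and
\item a finite set $P(X) \subseteq \Gamma^*$ for each $X \in \Gamma$.
\end{enumerate}
A \emph{stack} is a string over~$\Gamma$ with its top on the right. A
\emph{move} takes~$\xi X$ to~$\xi\eta$ for some $\eta \in P(X)$ and
reads~$\theta(X)$. Given a finite set~$J$ of \emph{initial stacks}, an
\emph{accepting run} is a sequence of moves from a stack in~$J$ to the
empty stack. The words read by accepting runs form the
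language~$K(J)$.
\end{definition}

A symbol~$X$ is \emph{popping} if $P(X) = \{\eps\}$ and \emph{pushing}
if $P(X) \subseteq \Gamma^2$. In $CY \in P(X)$ we call~$Y$ the
\emph{upper} symbol.

A stack machine is essentially a grammar in Greibach normal form, so
$K(J)$ is context-free. Conversely, such a grammar becomes a stack
machine if we take its productions as symbols. The symbol
$A \to \theta B_1 \cdots B_k$ reads~$\theta$ and can be replaced by
any stack $p_k \cdots p_1$ in which $p_i$ is a production for~$B_i$.

The second part of the next lemma is a variant of the Greibach normal
form. Grouping letters into pairs is also the device behind Okhotin's
non-erasing Chomsky--Sch\"utzenberger theorem~\cite{okh12}.

\begin{lemma}\label{lem:cf}
Every context-free language $K \subseteq \Theta^*$ equals~$K(J)$
\begin{enumerate}[label=(\roman*)]
\item for a stack machine with $P(X) \subseteq \Gamma^{\leq 2}$ for
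  all~$X$ and some $J \subseteq \Gamma^{\leq 1}$, and
\item for a stack machine in which every symbol is popping or pushing
  and some $J \subseteq \Gamma^{\leq 2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put~$\eps$ into~$J$ if $\eps \in K$. Statement~(i) is then the
quadratic Greibach normal form~\cite{gre65,abb97}. For~(ii), take a new
letter~$\#$. Let $K'$ consist of the nonempty words of~$K$ of even
length and the words~$w\#$ with $w \in K$ of odd length. Regarded as a
language over pairs of letters, $K'$ is context-free. It thus has a
grammar with start symbol~$S$ and productions of the forms $A \to ab$,
$A \to abB$, and $A \to abBC$, where $a$ and~$b$ are letters. For all
letters $b,y,z$ and nonterminals~$B$ we form the new productions
\begin{align*}
 (z) &\to z, \\
 (b,B,y) &\to b\;(B,y)\;(y), \\
 (A,b) &\to a && \text{for each } A \to ab, \\
 (A,z) &\to a\;(b)\;(B,z) && \text{for each } A \to abB, \\
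 (A,z) &\to a\;(b,B,y)\;(C,z) && \text{for each } A \to abBC.
\end{align*}
By induction on the length of~$w$, the nonterminal~$(A,z)$
generates~$w$ if and only if $A$ generates~$wz$. The nonempty words
of~$K$ are therefore those generated from~$(S,\#)$ or from
$(S,z)\,(z)$ with $z \in \Theta$. Productions that emit~$\#$ are not
used for these words and are dropped. Every production has zero or two
nonterminals on its right-hand side, so the associated stack machine
is as required.
\end{proof}

For regular languages we can also dictate when the machine pushes.
For $i \geq 1$ let
\begin{equation}\label{eq:rhythm}
  k_i = \begin{cases} 2 & \text{if $i$ is odd and } i \geq 3, \\
                      0 & \text{otherwise.} \end{cases}
\end{equation}

\begin{lemma}\label{lem:reg}
Every regular language $K \subseteq \Theta^*$ equals~$K(J)$ for a
stack machine and some $J \subseteq \Gamma^{\leq 2}$ with the
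following property. In every accepting run, the $i$-th letter from the
end is read by a pushing symbol if $k_i = 2$ and by a popping symbol
if $k_i = 0$.
\end{lemma}

\begin{proof}
Take a finite automaton for~$K$. For each letter~$\theta$ and
state~$q$ we use a popping symbol~$\theta$ and a pushing
symbol~$(q,\theta)$, both of which read~$\theta$. For all letters
$\theta',\theta''$, the set $P((q,\theta))$ contains
$(q',\theta'')\,\theta'$ whenever $\theta\theta'$ leads from~$q$
to~$q'$. It contains $\theta''\,\theta'$ whenever
$\theta\theta'\theta''$ leads from~$q$ to a final state. Starting
from~$(q,\theta)$, the machine accepts exactly the words of odd length
at least~$3$ that begin with~$\theta$ and lead from~$q$ to a final
state, and it pushes at the required positions. Let $J$ consist of the
reversals of the words in $K \cap \Theta^{\leq 2}$, the stacks
$(q,\theta)$ with $q$ initial, and the stacks $(q,\theta)\,\theta'$
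such that $\theta'$ leads from an initial state to~$q$.
\end{proof}

\section{Decomposition into Spines}

We now restate the decomposition of \cite[Section~6]{ms22} in a form
that allows us to change the spines later. A spine is read from a leaf
upwards. Each step records the label of the current node, its position
below its parent, and a nonterminal for its sibling.

\begin{definition}
A \emph{spine system} consists of
\begin{enumerate}[label=(\roman*)]
\item a finite set~$N$ of \emph{nonterminals} and a set
  $N_0 \subseteq N$ of \emph{initial} ones,
\item a label $\lambda(n) \in \Delta$ for each $n \in N$, and
\item a context-free language $K_n \subseteq \Theta^*$ for each
  $n \in N$, where $\Theta = \Delta \times D \times N$ is the set of
  \emph{steps}.
\end{enumerate}
The components of a step~$\theta$ are $\lab(\theta)$, $\dir(\theta)$,
and $\side(\theta)$. For $w \in \Theta^*$, $a \in \Delta$, and
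$n \in N$, the sets $\tr(w,a)$ and $T(n)$ of trees are defined by
induction on the size of trees:
\begin{align*}
  \tr(\eps,a) &= \{a\}, \\
  \tr(w\theta,a) &= \bigl\{ a_{\dir(\theta)}(t,t') \bigm|
     t \in \tr(w,\lab(\theta)),\ t' \in T(\side(\theta)) \bigr\}, \\
  T(n) &= \textstyle\bigcup_{w \in K_n} \tr(w,\lambda(n)).
\end{align*}
The system \emph{generates} $\bigcup_{n \in N_0} T(n)$.
\end{definition}

In the second line we call~$t$ the \emph{spine child} and~$t'$ the
\emph{side child} or \emph{side tree}.

\begin{example}\label{ex:comb}
Let $N = \{s,z\}$ and $N_0 = \{s\}$ with $\lambda(s) = b$,
$\lambda(z) = \ell$, $K_z = \{\eps\}$, and
\[ K_s = \bigl\{ (\ell,/,z)\,(a,/,z)^n\,(b,/,z)^{n-1} \bigm| n \geq 1 \bigr\}. \]
The generated trees are the left combs with leaves~$\ell$ whose inner
nodes read $a^nb^n$ from bottom to top. They form a TAG tree language
that is not regular.
\end{example}

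\begin{lemma}\label{lem:spines}
Every TAG tree language is generated by a spine system.
\end{lemma}

\begin{proof}
Take an sCFTG with start nonterminal~$S$ and a relabeling~$\pi$ as in
Theorem~\ref{thm:known}(i). Translate the five forms of productions
into the string productions
\[ n \to \alpha, \quad n \to \alpha\,b, \quad b \to b''\,b', \quad
   b \to (\sigma,/,n), \quad b \to (\sigma,\bs,n), \]
and let $H_n$ be the string language generated from~$n$. Expanding the
unary nonterminals first gives the following description of the trees
derived from~$n$ (cf.~\cite[Theorem~6.6]{ms22}). Choose
$\alpha\,(\sigma_1,d_1,m_1) \cdots (\sigma_r,d_r,m_r) \in H_n$ and
trees~$t'_i$ derived from~$m_i$. Put $t_0 = \alpha$ and
$t_i = (\sigma_i)_{d_i}(t_{i-1},t'_i)$. The result is~$t_r$.

The spine system has the nonterminals $(n,a)$, where $n$ is nullary
and $a \in \Delta$, with $\lambda((n,a)) = a$. Those with $n = S$ are
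initial. For a word of~$H_n$ as above, let $a_0 = \pi(\alpha)$ and
$a_i = \pi(\sigma_i)$. We put into $K_{(n,a_r)}$ all words
\[ \bigl(a_0,d_1,(m_1,a'_1)\bigr) \cdots
   \bigl(a_{r-1},d_r,(m_r,a'_r)\bigr)
   \qquad\text{with } a'_1,\dotsc,a'_r \in \Delta. \]
Each $K_{(n,a)}$ is the image of~$H_n$ under a rational transduction
and hence context-free. By induction on the size of trees, $T((n,a))$
consists of the relabeled trees derived from~$n$ that have root
label~$a$.
\end{proof}

\begin{definition}
A \emph{stack system} is a spine system together with one stack
machine over~$\Theta$ and finite sets~$J(n)$ of stacks such that
$K_n = K(J(n))$ for all $n \in N$.
\end{definition}

We write $\lab(X)$, $\dir(X)$, and $\side(X)$ for the components
of~$\theta(X)$. A stack is \emph{reachable for}~$n$ if it arises from
a stack of~$J(n)$ by zero or more moves. Let $\lab(n,\eps) = \lambda(n)$
and $\lab(n,\xi X) = \lab(X)$. Let $T(n,\xi)$ be the union of the sets
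$\tr(w,\lab(n,\xi))$ over all words~$w$ that can be read on the way
from a stack of~$J(n)$ to~$\xi$. Then $T(n,\eps) = T(n)$. The only
possible leaf in $T(n,\xi)$ is $\lab(n,\xi)$, and it is present
exactly if $\xi \in J(n)$. The other elements of $T(n,\xi)$ are
exactly the trees
\begin{equation}\label{eq:rec}
  \lab(n,\xi)_{\dir(X)}(t,t') \quad\text{with}\quad
  \xi = \xi_0\eta,\ \ \eta \in P(X),\ \ t \in T(n,\xi_0X),\ \
  t' \in T(\side(X)).
\end{equation}

\section{Rerouting the Spines}

A move of a popping symbol will be simulated by an application and a
move of a pushing symbol by a composition of degree~$2$. There are
thus four \emph{kinds} of moves,
\[ \ff_0 = (/,0), \qquad \bb_0 = (\bs,0), \qquad
   \ff_2 = (/,2), \qquad \bb_2 = (\bs,2). \]
With one further element~$\ee$ they form the set
$A_\UU = \{\ee,\ff_0,\bb_0,\ff_2,\bb_2\}$ of \emph{modes}. A
nonterminal whose mode is a kind must do without moves of that kind.
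The essential requirement below is~(G1). It says that the side tree of
a pushing move avoids the kind of the move that comes next.

\begin{definition}\label{def:guarded}
A stack system is \emph{guarded} if the following data are given. The
symbols are partitioned into a set~$\Gamma_2$ of pushing symbols and
two sets $\Gamma_0$ and~$\Gamma_c$ of popping symbols. Those
in~$\Gamma_c$ are called \emph{closing}. For $k \in \{0,2\}$ and
$X \in \Gamma_k$ we let $\kind(X) = (\dir(X),k)$. Moreover, there are
maps $\mode \colon N \to A_\UU$ and
$\prev \colon \Gamma \cup N \to \Delta$ with these properties.
\begin{enumerate}[label=(G\arabic*)]
\item If $CY \in P(X)$, then neither $C$ nor~$Y$ is closing, and
  $\mode(\side(X)) = \kind(Y)$.
\item If $X \in \Gamma_0$, then $\side(X)$ has mode~$\ee$. If $g$ is
  closing, then $\side(g)$ has mode~$\ff_2$. Initial nonterminals have
  mode~$\ff_2$.
\item If $\mode(n) = \ee$, then every nonempty stack in~$J(n)$ is a
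  closing symbol followed by at most two symbols that are not closing.
\item If $\mode(n) \neq \ee$, then $J(n) \subseteq \Gamma^{\leq 2}$,
  and no stack reachable for~$n$ contains a closing symbol or a symbol
  of kind~$\mode(n)$.
\item If $CY \in P(X)$, then $\prev(Y) = \lambda(\side(X))$. If a
  closing symbol~$g$ occurs in~$J(n)$, then
  $\prev(n) = \lambda(\side(g))$.
\end{enumerate}
\end{definition}

The given spines may well need all four kinds of moves. To avoid one
kind, we lead the new spine along a different path that soon leaves
every old spine it meets. Each old spine then loses only a few steps
at its top. Its remainder is handed to a nonterminal of mode~$\ee$,
which may use all moves.

\subsection{Types and Routes}
Fix a spine system. A \emph{type} is a pair $\tau = (n,u)$ with
$n \in N$ and $u \in \Theta^{\leq 5}$. Its \emph{depth} is the length
of~$u$. It describes what is left of a tree for~$n$ when the
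steps~$u$ are cut from the top of the spine. Accordingly, let
$\lambda(\tau) = \lambda(n)$ if $u = \eps$, and let
$\lambda(\tau) = \lab(\theta)$ if $u$ begins with~$\theta$. We put
\[ K_\tau = \{w \mid wu \in K_n\} \qquad\text{and}\qquad
   T(\tau) = \textstyle\bigcup_{w \in K_\tau} \tr(w,\lambda(\tau)). \]
The language~$K_\tau$ is context-free, and $T((n,\eps)) = T(n)$. If
$\tau = (n,u)$ has depth at most~$4$ and $\theta = (a,d,m)$ is a step,
then the two triples
\[ \bigl((n,\theta u),\ d,\ (m,\eps)\bigr) \qquad\text{and}\qquad
   \bigl((m,\eps),\ \bar d,\ (n,\theta u)\bigr) \]
are \emph{splits} of~$\tau$. The first \emph{follows} the old spine
and the second \emph{leaves} it. For every split $(\tau',d',\sigma)$
of~$\tau$, the definitions give
\begin{equation}\label{eq:split}
  \lambda(\tau)_{d'}(t,t') \in T(\tau) \qquad
  \text{for all } t \in T(\tau') \text{ and } t' \in T(\sigma).
\end{equation}

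The new spine system has the nonterminals $(\tau,\mu)$, where $\tau$
is a type and $\mu \in A_\UU$. Such a nonterminal has
label~$\lambda(\tau)$ and mode~$\mu$. The initial nonterminals are
$((n,\eps),\ff_2)$ with $n \in N_0$. We write $T'(\tau,\mu)$ for the
trees of~$(\tau,\mu)$. Each new nonterminal gets its own stack
machine, and the machine of the system is their disjoint union.

\smallskip\noindent\emph{Mode~$\ee$.}
For each step~$\theta$, apply Lemma~\ref{lem:cf}(ii) to
$\{w \mid w\theta \in K_\tau\}$ and obtain a machine with initial
stacks~$J_\theta$. The machines are taken to be disjoint. Their
popping and pushing symbols go to $\Gamma_0$ and~$\Gamma_2$. We may
assume that all upper symbols in a set~$P(X)$ have the same kind. To
achieve this, replace every pushing symbol by one copy per kind that
occurs, distribute~$P(X)$ among the copies, and replace the
occurrences of the symbol in stacks by copies in all possible ways.

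Add a closing symbol~$g_\theta$ that reads~$\theta$. The initial
stacks of~$(\tau,\ee)$ are all $g_\theta\xi$ with $\xi \in J_\theta$,
together with~$\eps$ if $\eps \in K_\tau$. So far the machine
accepts~$K_\tau$. Finally, in the step of each symbol~$X$, replace the
side nonterminal~$m$ by $((m,\eps),\mu)$. Here $\mu = \ee$ if
$X \in \Gamma_0$, and $\mu = \ff_2$ if $X$ is closing. If
$X \in \Gamma_2$, then $\mu$ is the kind of the upper symbols
in~$P(X)$.

\smallskip\noindent\emph{Mode $\kappa \neq \ee$.}
A \emph{route} for $(\tau,\kappa)$ is a sequence of $r \geq 0$ triples
$(\tau_i,d_i,\sigma_i)$, $1 \leq i \leq r$, with the following
properties, where $\tau_0 = \tau$ and $k_i$ is as
in~\eqref{eq:rhythm}:
\begin{itemize}
\item $(\tau_i,d_i,\sigma_i)$ is a split of~$\tau_{i-1}$,
\item $(d_i,k_i) \neq \kappa$, and
\item $\eps \in K_{\tau_r}$.
\end{itemize}
The route runs from the root downwards. Its \emph{word} is
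$\theta_r \cdots \theta_1$, where
\[ \theta_i = \bigl(\lambda(\tau_i),\ d_i,\ (\sigma_i,\mu_i)\bigr)
   \qquad\text{and}\qquad
   \mu_i = \begin{cases} \ee & \text{if } k_i = 0, \\
             (d_{i-1},0) & \text{if } k_i = 2. \end{cases} \]
The spine language of $(\tau,\kappa)$ is the set of words of routes.
It is regular, since an automaton that reads the word backwards can
guess the splits. It only has to remember $\tau_i$, $d_i$, and whether
$i$ is $0$, $1$, even and positive, or odd and at least~$3$.

We use the machine of Lemma~\ref{lem:reg} for this language and put
its popping and pushing symbols into $\Gamma_0$ and~$\Gamma_2$. We
delete all symbols, initial stacks, and elements of the sets~$P(X)$
that are not used in any accepting run.

\begin{lemma}\label{lem:G14}
The new stack system satisfies \textup{(G1)--(G4)}.
\end{lemma}

\begin{proof}
For the machines of mode~$\ee$ and for the initial nonterminals this
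holds by construction. In the machine of $(\tau,\kappa)$, every
symbol~$X$ is used in an accepting run, say for reading the
step~$\theta_i$ of a route. By Lemma~\ref{lem:reg} we have
$\kind(X) = (d_i,k_i) \neq \kappa$, which gives~(G4). If $k_i = 0$,
then $\side(X)$ has mode~$\ee$, which gives~(G2). Every $CY \in P(X)$
is used in such a run as well. Then $k_i = 2$, and $Y$ reads the next
step~$\theta_{i-1}$. Since $k_{i-1} = 0$, we get
$\kind(Y) = (d_{i-1},0) = \mu_i$, which gives~(G1).
\end{proof}

\subsection{Preserving the Trees}

\begin{lemma}\label{lem:sound}
$T'(\tau,\mu) \subseteq T(\tau)$ for all types~$\tau$ and modes~$\mu$.
\end{lemma}

\begin{proof}
We use induction on the size of the tree, so the claim holds for its
side trees. If $\mu = \ee$, then the spine word becomes a word
of~$K_\tau$ when each side nonterminal $((m,\eps),\mu')$ is replaced
by~$m$, and we are done. Otherwise the spine word belongs to a route.
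The leaf~$\lambda(\tau_r)$ lies in~$T(\tau_r)$, and we
apply~\eqref{eq:split} for $i = r,\dotsc,1$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $w \in K_\tau$ and $t \in \tr(w,\lambda(\tau))$. Then
$t \in T'(\tau,\mu)$ in each of the following cases, where $d \in D$.
\begin{enumerate}[label=(\alph*)]
\item $\mu = \ee$.
\item $\mu = (d,2)$, and $\tau$ has depth~$0$.
\item $\mu = (d,0)$, and $\tau$ has depth at most~$1$.
\item $\mu = (d,0)$, the depth of~$\tau$ is at most~$4$, and $w$ ends
  in a step of direction~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size of~$t$. In case~(a), the machine
of~$(\tau,\ee)$ reads~$w$ with some modes attached to the side
nonterminals. Their types have depth~$0$, so one of (a)--(c) applies
to every side tree.

For the other cases, fix spine words for all side trees of~$t$, for
their side trees, and so on. Every inner node of~$t$ then has a spine
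child, a side child, and a \emph{direction}, namely that of the step
from its spine child to it. We construct a route by walking from the
root of~$t$ to a leaf. At each node we choose between two splits.
\begin{itemize}
\item If we follow, then $d_i$ is the direction of the node. The depth
  grows by~$1$, and the subtree that is split off has a type of
  depth~$0$.
\item If we leave, then $d_i$ is the opposite direction. The depth is
  reset to~$0$, and the subtree that is split off has a type whose
  depth exceeds that of the node by~$1$.
\end{itemize}
At the leaf we have $\eps \in K_{\tau_r}$. It suffices to ensure that
every split starts at depth at most~$4$, that $(d_i,k_i) \neq \mu$,
and that the $i$-th subtree split off satisfies one of (a)--(d)
for~$(\sigma_i,\mu_i)$. The induction hypothesis then shows
$t \in T'(\tau,\mu)$. If $k_i = 0$, the last requirement holds by~(a).

In case~(b), we leave whenever $k_i = 0$, and we choose
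$d_i = \bar d$ whenever $k_i = 2$. Thus $(d_i,k_i) \neq \mu$. A split
with $k_i = 2$ comes directly after a leaving split and so starts at
depth~$0$. Consequently every split starts at depth at most~$1$. For
$k_i = 2$ the type~$\sigma_i$ has depth at most~$1$, and (c) applies.

In cases (c) and~(d), we choose $d_i = \bar d$ whenever $k_i = 0$.
Thus $(d_i,k_i) \neq \mu$, and such a split leaves exactly if the
current node has direction~$d$. If $k_i = 2$, then we look at the
spine child of the current node. We leave if it is an inner node of
direction~$\bar d$, and we follow otherwise. When we follow, the next
split, if there is one, starts at a node of direction~$d$ and
therefore leaves. Hence, for odd $i \geq 3$, one of the splits $i$
and~$i+1$ leaves, provided that both exist.

This bounds the depths. In case~(c), the first three splits start at
depth at most $1$, $2$, and~$3$. In case~(d), the first split starts
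at depth at most~$4$ and leaves, so the next two start at depth at
most $0$ and~$1$. In both cases the fourth split starts at depth at
most~$4$, later odd splits start at depth at most~$1$, and later even
splits start at depth at most~$2$.

It remains to treat the subtree split off when $k_i = 2$. Its mode is
$\mu_i = (d_{i-1},0) = (\bar d,0)$. If we follow, then $\sigma_i$ has
depth~$0$ and (c) applies. If we leave, then $\sigma_i$ has depth at
most~$4$, because the split starts at depth at most~$3$. Moreover, the
root of the subtree has direction~$\bar d$ by our choice. Thus (d)
applies with $\bar d$ in place of~$d$.
\end{proof}

\begin{theorem}\label{thm:guarded}
For every spine system we can construct a guarded stack system that
generates the same tree language.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound} and Lemma~\ref{lem:complete}(b) we have
$T'((n,\eps),\ff_2) = T(n)$ for all $n \in N$. The new system
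therefore generates the right trees, and it satisfies (G1)--(G4) by
Lemma~\ref{lem:G14}. Two refinements, which preserve these four
conditions, establish~(G5).

First, replace each nonterminal~$n$ of mode~$\ee$ by copies~$n_a$,
$a \in \Delta$, with $\prev(n_a) = a$. The copy~$n_a$ keeps the empty
stack if it lies in~$J(n)$, and it keeps those stacks of~$J(n)$ whose
closing symbol~$g$ satisfies $\lambda(\side(g)) = a$. Each
$X \in \Gamma_0$ is replaced by copies with the side nonterminals
$\side(X)_a$, and its occurrences in stacks are replaced by copies in
all possible ways. By induction on the size of trees, the trees of~$n$
are exactly those of its copies, and all other nonterminals keep their
trees. On the latter, $\prev$ is arbitrary.

Second, replace each symbol~$X$ by copies $(X,a)$, $a \in \Delta$,
with the same step and with $\prev((X,a)) = a$. In every
$CY \in P(X)$, the upper symbol becomes $(Y,\lambda(\side(X)))$. All
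other occurrences of symbols in stacks receive one fixed label. This
leaves the spine languages unchanged.
\end{proof}

\section{CCG Construction}

We turn stack systems into CCG in two different ways. The part of the
correctness proof that they share is given first.

\subsection{Simulating a Stack System}
The categories on a spine depend on the current stack and on the
category that has to be delivered at the top of the spine. The latter
is specified by a \emph{frame}.

\begin{lemma}\label{lem:sim}
Let a stack system, a rule system, and a map~$\rho$ from categories
to~$\Delta$ be given. Consider a finite set of frames. Each
frame~$\varphi$ has a nonterminal~$n_\varphi$ and, for every
stack~$\xi$ reachable for~$n_\varphi$, a category~$c(\varphi,\xi)$.
Suppose that the following conditions hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\rho(c(\varphi,\xi)) = \lab(n_\varphi,\xi)$.
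\item Let $\xi X$ be reachable for~$n_\varphi$ and $\eta \in P(X)$.
  Then there is a frame~$\psi$ with $n_\psi = \side(X)$ such that a
  permitted instance of direction~$\dir(X)$ has the primary category
  $c(\varphi,\xi X)$, the secondary category $c(\psi,\eps)$, and the
  output $c(\varphi,\xi\eta)$.
\item Let a permitted instance have the primary category
  $c(\varphi,\xi')$ and the secondary category $c(\psi,\zeta)$. Then
  $\zeta = \eps$ and $\xi' = \xi X$ for some $\xi$ and~$X$ with
  $n_\psi = \side(X)$. The direction is~$\dir(X)$, and the output is
  $c(\varphi,\xi\eta)$ for some $\eta \in P(X)$.
\end{enumerate}
Take the lexicon
\begin{equation}\label{eq:lex}
  \LEX = \bigl\{ \bigl(\lab(n_\varphi,\xi),\, c(\varphi,\xi)\bigr)
  \bigm| \varphi \text{ a frame},\ \xi \in J(n_\varphi) \bigr\}.
\end{equation}
Then, for every category~$c$, the map~$\rho$ sends the set of
derivations with root~$c$ onto the union of all $T(n_\varphi,\xi)$
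with $c(\varphi,\xi) = c$.
\end{lemma}

\begin{proof}
Both inclusions are proved by induction on the size of the tree. For
leaves they follow from \eqref{eq:lex} and~(S1).

Consider a derivation with an inner root. By induction, its primary
subderivation has a root $c(\varphi,\xi')$ and is relabeled into
$T(n_\varphi,\xi')$. Likewise, its secondary subderivation has a root
$c(\psi,\zeta)$ and is relabeled into $T(n_\psi,\zeta)$. By~(S3), the
root of the derivation is $c(\varphi,\xi\eta)$. By (S1)
and~\eqref{eq:rec}, the derivation is relabeled into
$T(n_\varphi,\xi\eta)$.

Conversely, decompose a tree of $T(n_\varphi,\xi)$ that is not a leaf
as in~\eqref{eq:rec}, and take the frame~$\psi$ from~(S2). By
induction, its two subtrees are relabelings of derivations with the
roots $c(\varphi,\xi_0X)$ and $c(\psi,\eps)$. The instance from~(S2)
joins them, and the new root gets the right label by~(S1).
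\end{proof}

\subsection{A Fixed Rule System}
The atoms of our rule system are the five modes. The \emph{kind} of an
instance is the pair of its direction and its degree.

\begin{definition}
The rule system $\UU = (A_\UU,R_\UU)$ permits an instance if and only
if its degree is $0$ or~$2$ and its kind differs from its target.
\end{definition}

The following table lists the permitted targets, where $x$, $y$,
$y_1$, $y_2$ are arbitrary categories and $|_1,|_2 \in D$.
\[
\begin{array}{r@{\quad}l@{\;\Rightarrow\;}l@{\qquad}l}
  x/y & y & x & \text{unless $x$ has target } \ff_0 \\
  y & x\bs y & x & \text{unless $x$ has target } \bb_0 \\
  x/y & y\,|_1\,y_1\,|_2\,y_2 & x\,|_1\,y_1\,|_2\,y_2
      & \text{unless $x$ has target } \ff_2 \\
  y\,|_1\,y_1\,|_2\,y_2 & x\bs y & x\,|_1\,y_1\,|_2\,y_2
      & \text{unless $x$ has target } \bb_2
\end{array}
\]
Counting targets and slashes gives $4 \cdot (1+1+4+4) = 40$ rules,
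each with only a target restriction.

Fix a guarded stack system and a label $a_0 \in \Delta$. The
categories $\ee/\ee$, $\ee/\ee/\ee$, \dots\ are called \emph{names}.
We assign pairwise distinct names $\name{X}$, $\name{g,Y}$,
and~$\name{a}$ to the symbols $X \in \Gamma_0 \cup \Gamma_2$, the
pairs $(g,Y) \in \Gamma_c \times \Gamma_0$, and the labels
$a \in \Delta$. The \emph{symbol categories} are
\begin{align*}
  [X] &= \mode(\side(X))/\name{X} && \text{for } X \in \Gamma_2, \\
  [Y] &= \ee/\name{Y}/\name{Y} && \text{for } Y \in \Gamma_0, \\
  [g,Y] &= \ff_2/\name{g,Y} && \text{for } g \in \Gamma_c,\ Y \in \Gamma_0.
\end{align*}
They are pairwise distinct, and none of them is a name. For a
symbol~$X$ that is not closing, $\widehat X$ is the argument with
slash~$\dir(X)$ and category~$[X]$. For a stack~$\xi$ of such symbols,
$\widehat\xi$ is the corresponding sequence of arguments. Similarly,
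$\widehat g_Y$ has slash~$\dir(g)$ and category~$[g,Y]$. Finally, let
$\iota_{a_0} = \ff_2$ and $\iota_a = \ff_2/\name{a}$ for $a \neq a_0$.

\begin{definition}\label{def:frames}
There are four sorts of frames.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
  \varphi & \text{condition} & n_\varphi & c(\varphi,\eps) \\[2pt] \hline
  \rule{0pt}{13pt}(X,CY) & X \in \Gamma_2,\ CY \in P(X) & \side(X)
     & [X]\,\widehat C\,\widehat Y \\
  (g,Y) & Y \in \Gamma_0,\ g \in \Gamma_c \text{ occurs in } J(\side(Y))
     & \side(g) & [g,Y]/\name{Y}/\name{Y} \\
  n & n \in N_0 & n & \iota_{\lambda(n)} \\
  Y & Y \in \Gamma_0 & \side(Y) & [Y]
\end{array}
\]
For the first three sorts, $\mode(n_\varphi) \neq \ee$. By~(G4),
reachable stacks then contain no closing symbol, and we let
\[ c(\varphi,\xi) = c(\varphi,\eps)\,\widehat\xi. \]
For the last sort, $\mode(n_\varphi) = \ee$. By (G1) and~(G3), every
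nonempty reachable stack then has the form~$g\xi$, where $g$ is
closing and $\xi$ contains no closing symbol. We let
\[ c(Y,g\xi) = \ee\;\widehat g_Y\,\widehat\xi. \]
\end{definition}

In all cases the target of $c(\varphi,\xi)$ is $\mode(n_\varphi)$. The
last sort is exceptional because its category~$[Y]$ appears only in
the final step. That step removes the closing symbol, and it is
simulated by a composition that supplies both names at once.

\begin{example}
Let $X \in \Gamma_2$ and $CY \in P(X)$ with $Y \in \Gamma_0$ and
$\dir(X) = \dir(Y) = /$. By~(G1) we have $[X] = \ff_0/\name{X}$. The
moves of $X$ and~$Y$ are simulated by
\[ c/[X] \quad [X]\,\widehat C/[Y] \;\Rightarrow\; c\,\widehat C/[Y]
   \qquad\text{and}\qquad
   c\,\widehat C/[Y] \quad [Y] \;\Rightarrow\; c\,\widehat C. \]
With unrestricted rules, $[X]\,\widehat C/[Y]$ could be applied
to~$[Y]$ first, which would give a different tree. Its target~$\ff_0$
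prevents this. Nor can the side tree of~$X$ be used before it is
finished, because until then at least three arguments follow~$[X]$.
\end{example}

\begin{lemma}\label{lem:prefix}
Let $c(\psi,\zeta) = b\gamma$, where $\gamma$ consists of at most two
arguments. Then $b$ is not a name, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $b = [X]$ with $X \in \Gamma_2$, then $\psi = (X,\eta)$ for
  some $\eta \in P(X)$, and $\zeta = \eps$ and $\gamma = \widehat\eta$.
\item If $b = [g,Y]$, then $\psi = (g,Y)$, $\zeta = \eps$, and
  $\gamma = /\name{Y}/\name{Y}$.
\item If $b = [Y]$ with $Y \in \Gamma_0$, then $\psi = Y$,
  $\zeta = \eps$, and $\gamma$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The category in each argument of $c(\psi,\zeta)$ is a name or a symbol
category, so it is not an atom. The first argument of a name
is~$/\ee$. Hence $b$ is not a name.

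For $X \in \Gamma_2$, the first argument of $c(\psi,\zeta)$
is~$/\name{X}$ only if $\psi = (X,\eta)$ for some~$\eta$. The first
argument is~$/\name{g,Y}$ only if $\psi = (g,Y)$. In both situations
$c(\psi,\zeta)$ has arity $3 + |\zeta|$, whereas $b$ has arity~$1$.
This forces $\zeta = \eps$ and proves (i) and~(ii). For
$Y \in \Gamma_0$, the first argument is~$/\name{Y}$ only if $\psi = Y$
and $\zeta = \eps$. This proves~(iii).
\end{proof}

We define the category relabeling~$\rho$ on a category with
target~$\chi$ by the following table. Its other values are arbitrary.
\[
\begin{array}{l@{\qquad}l}
  \text{last argument} & \text{value of } \rho \\[2pt] \hline
  \rule{0pt}{13pt}\widehat X & \lab(X) \text{ if } \chi \neq \kind(X),
      \text{ and } \prev(X) \text{ if } \chi = \kind(X) \\
  \widehat g_Y & \lab(g) \\
  /\name{Y} \text{ with } Y \in \Gamma_0 & \lambda(\side(Y)) \text{ if } \chi = \ee,
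      \text{ and } \prev(\side(Y)) \text{ if } \chi \neq \ee \\
  /\name{a} \text{ with } a \in \Delta & a \\
  \text{none} & a_0
\end{array}
\]

\begin{lemma}\label{lem:S}
The rule system~$\UU$, the frames of Definition~\ref{def:frames}, and
$\rho$ satisfy \textup{(S1)--(S3)}.
\end{lemma}

\begin{proof}
We first record a consequence of~(G4).
\begin{equation}\label{eq:free}
\parbox{0.85\textwidth}{If $\xi X$ is reachable for~$n_\varphi$ and
$X$ is not closing, then the target of $c(\varphi,\xi X)$ differs
from~$\kind(X)$.}
\end{equation}

(S1) For a nonempty stack, use \eqref{eq:free} and the first two rows
of the table. Now consider the empty stack. For $\varphi = (X,CY)$ the
target is $\kind(Y)$ by~(G1), so the value is
$\prev(Y) = \lambda(\side(X))$ by~(G5). For $\varphi = (g,Y)$ the value
is $\prev(\side(Y)) = \lambda(\side(g))$, again by~(G5). For the other
two sorts the value is $\lambda(n_\varphi)$ by definition.

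(S2) If $X \in \Gamma_2$, take $\psi = (X,\eta)$. If $X \in \Gamma_0$,
take $\psi = X$. The instance that is needed has kind~$\kind(X)$ and
is permitted by~\eqref{eq:free}. If $X = g$ is closing, then $\varphi$
is some $Y \in \Gamma_0$ and $\xi = \eta = \eps$. We take
$\psi = (g,Y)$. The composition of $\ee\;\widehat g_Y$ with
$[g,Y]/\name{Y}/\name{Y}$ is permitted because its target is~$\ee$,
and its output is $[Y] = c(Y,\eps)$.

(S3) Let $b$ be the category in the last argument of
$c(\varphi,\xi')$. Then $c(\psi,\zeta) = b\gamma$, where $\gamma$ has
at most two arguments, so Lemma~\ref{lem:prefix} applies. In
particular, $b$ is not a name.

Suppose that $\xi' = \eps$. For the last three sorts of frames,
$c(\varphi,\eps)$ has no argument or ends in a name. Hence
$\varphi = (X,CY)$, and the last argument is~$\widehat Y$. By
Lemma~\ref{lem:prefix}, the degree of the instance is~$2$ if
$Y \in \Gamma_2$ and $0$ if $Y \in \Gamma_0$. The instance thus has
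kind~$\kind(Y)$. By~(G1) this is also its target, so it is not
permitted.

Therefore $\xi' = \xi X$, and the direction is~$\dir(X)$. If $X$ is
not closing, then $b = [X]$. Parts (i) and~(iii) of
Lemma~\ref{lem:prefix} give $\zeta = \eps$, $n_\psi = \side(X)$, and
$\gamma = \widehat\eta$ for some $\eta \in P(X)$. The output is then
$c(\varphi,\xi\eta)$. If $X = g$ is closing, then $\varphi$ is some
$Y \in \Gamma_0$, the stack~$\xi$ is empty, and $b = [g,Y]$. Part~(ii)
gives $\zeta = \eps$, $n_\psi = \side(g)$, and the output
$[Y] = c(\varphi,\eps)$.
\end{proof}

We have arrived at the main theorem.

\begin{theorem}\label{thm:main}
Let $T$ be a TAG tree language, or any tree language generated by a
spine system. We can construct a lexicon~$\LEX$ and a set~$I$ of
initial categories such that the CCG
$(\Delta,A_\UU,R_\UU,I,\LEX)$ generates~$T$. The lexical categories
have arity at most~$5$. If all trees of~$T$ have the same root label,
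then $I = \{\ff_2\}$. Otherwise $I$ additionally contains one category
of arity~$1$ for each further root label.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spines} and Theorem~\ref{thm:guarded}, $T$ is
generated by a guarded stack system. Choose~$a_0$ among the root
labels of~$T$, unless $T$ is empty. Let $I$ consist of $\iota_{a_0}$
and the categories~$\iota_a$ for all other root labels~$a$ of~$T$, and
take the lexicon~\eqref{eq:lex}. We have $c(\varphi,\xi) = \iota_a$ if
and only if $\xi = \eps$ and $\varphi$ is an initial nonterminal with
label~$a$. By Lemmas \ref{lem:sim} and~\ref{lem:S}, the map~$\rho$
therefore sends the successful derivations onto
$\bigcup_{n \in N_0} T(n) = T$. Every $c(\varphi,\eps)$ has arity at
most~$3$, so (G3) and~(G4) bound the lexical arity by~$5$.
\end{proof}

The label of the root is a function of the initial category. Hence no
fixed set of atoms could provide atomic initial categories for
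arbitrarily many root labels.

The proof of~(S3) shows that an instance of degree~$1$ would never
apply. The theorem thus remains true if all rules of degree~$1$ are
added to~$\UU$. The resulting system consists of all rules of degree
at most~$2$, with just the four exceptions listed in its table.

\subsection{First-order Categories}
We now let the set of atoms grow with the grammar. No rerouting is
needed, because the rules may inspect the arguments. All they need to
know about an atom~$a$ is a \emph{color}
$\col(a) \in \mathbb Z/3\mathbb Z$.

\begin{definition}\label{def:colors}
The \emph{three-color rule system} over a colored set of atoms permits
an instance with target~$a$, consumed category~$b$, and transferred
arguments~$\gamma$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $b$ is an atom with $\col(b) = \col(a)+1$, and
\item $\gamma$ consists of at most two atomic arguments, none of which
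  has color $\col(b)+1$.
\end{enumerate}
\end{definition}

This is a finite and prefix-closed rule system. The arity~$3$
in~\cite{ms22} arises when a lexical category holds two arguments for
the parent spine and one for its own spine. We omit the second
argument for the parent. The bottom symbol of the stack remembers it
as a promise, which is fulfilled in the last step of the spine.

\begin{theorem}\label{thm:first}
Let $T$ be a TAG tree language. We can construct a CCG with a
three-color rule system that generates~$T$, whose initial categories
are atoms, and whose lexical categories are first-order and of arity
at most~$2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:spines} and~\ref{lem:cf}(i), $T$ is generated by a
stack system with $P(X) \subseteq \Gamma^{\leq 2}$ and
$J(n) \subseteq \Gamma^{\leq 1}$ for all $X$ and~$n$. The initial
atoms are the elements of~$N_0$, with color~$0$. The other atoms are
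the triples $(X,p,i)$ with a symbol $X \in \Gamma$, a promise
$p \in \Gamma \cup \{\bot\}$, and a color~$i$. As an argument,
$(X,p,i)$ always carries the slash~$\dir(X)$, which we do not write.
For $b = (X,p,i)$ and $\eta \in P(X)$ we define the argument sequence
\[
 \out(b,\eta) = \begin{cases}
   \text{empty} & \text{if } \eta = \eps \text{ and } p = \bot, \\
   (p,\bot,i-1) & \text{if } \eta = \eps \text{ and } p \neq \bot, \\
   (C,p,i) & \text{if } \eta = C, \\
   (C,p,i)\,(Y,\bot,i) & \text{if } \eta = CY.
 \end{cases}
\]
The frames are the initial nonterminals~$n$, with $n_\varphi = n$ and
$c(\varphi,\eps) = n$, and the pairs $(b,\eta)$ as above, with
$n_\varphi = \side(X)$ and $c(\varphi,\eps) = b\,\out(b,\eta)$.

Let $j$ be the color of the target of $c(\varphi,\eps)$, and let
$\xi = X_1 \cdots X_r$ with $r \geq 1$. If $c(\varphi,\eps)$ has arity
at most~$1$, let $c' = c(\varphi,\eps)$ and $q = \bot$. Otherwise
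$c(\varphi,\eps) = c'\,(Y,\bot,j)$ for some $c'$ and~$Y$, and we let
$q = Y$. In both cases we put
\[ c(\varphi,\xi) = c'\,(X_1,q,j+1)\,(X_2,\bot,j+1) \cdots (X_r,\bot,j+1). \]
Since $c'$ has arity at most~$1$, the categories in the
lexicon~\eqref{eq:lex} have arity at most~$2$.

Call an argument of a category \emph{active} if its color exceeds that
of the target by~$1$. The arguments of $c(\varphi,\eps)$ have color
$j$ or~$j-1$, so none of them is active. For $\xi \neq \eps$, the last
argument of $c(\varphi,\xi)$ is active. We let $\rho(c) = \lab(X)$ if
$c$ ends in an active argument $(X,p,i)$. Otherwise we let
$\rho(c) = \lambda(\side(X))$ if the target is $(X,p,i)$, and
$\rho(c) = \lambda(n)$ if the target is $n \in N_0$. This is a
category relabeling that satisfies~(S1).

Let $b = (X,p,j+1)$ be the last argument of $c(\varphi,\xi X)$, and
let $\eta \in P(X)$. We claim that replacing~$b$ by $\out(b,\eta)$
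gives $c(\varphi,\xi\eta)$. If $\xi \neq \eps$, then $p = \bot$ and
the claim is immediate. If $\xi = \eps$ and $\eta \neq \eps$, then the
promise $p = q$ passes to the new bottom symbol. If
$\xi = \eta = \eps$, then the result is~$c'$ for $q = \bot$ and
$c'\,(q,\bot,j)$ otherwise, which is $c(\varphi,\eps)$ in both cases.

By Definition~\ref{def:colors}, an instance is permitted exactly if it
consumes an active argument and its secondary category has at most two
arguments, none of them active. The claim therefore gives~(S2) with
$\psi = (b,\eta)$. In the situation of~(S3), the same observation
gives $\xi' \neq \eps$ and $\zeta = \eps$. The target of
$c(\psi,\eps)$ is the consumed atom~$b$. Hence $\psi = (b,\eta)$ for
some~$\eta$, and the claim gives~(S3).

Finally, $c(\varphi,\xi) = n \in N_0$ holds only for $\varphi = n$ and
$\xi = \eps$. Lemma~\ref{lem:sim} completes the proof.
\end{proof}

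\section{Lower Bounds}

Degree~$2$ is necessary in both theorems, since degree~$1$ yields only
regular tree languages~\cite{kms22}. This section treats the other
parameters. Its statements hold for arbitrary finite sets of initial
categories.

\begin{proposition}\label{prop:lower}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A CCG whose lexical categories have arity at most~$1$ generates
  only regular tree languages. In particular, it does not generate the
  language of Example~\ref{ex:comb}.
\item For every rule system there is a finite tree language with a
  single root label that is not generated by any CCG with this rule
  system and a first-order lexicon.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If the primary category has arity~$1$, then the arity of the
output is at most that of the secondary category. By induction, all
categories in derivations have arity at most~$1$. Their targets and
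arguments come from the lexicon, so there are finitely many of them,
and they can serve as the states of a tree automaton.

(ii) With a first-order lexicon, a secondary category is an atom
followed by boundedly many atomic arguments. The number of such
categories has a bound~$m$ that depends only on the rule system.
Generating $\{\sigma(a_i,a_i) \mid 0 \leq i \leq m\}$ with distinct
labels~$a_i$ requires $m+1$ distinct secondary categories.
\end{proof}

The system~$\UU$ has only target restrictions but is not
prefix-closed. The three-color systems are prefix-closed but restrict
the arguments. We show that the two properties cannot be combined,
even with grammar-specific rules of any degree and with higher-order
categories. The last step of the proof is a rebracketing in the style
of~\cite{kks15}.

\begin{theorem}\label{thm:lower}
There is a TAG tree language that is not generated by any
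prefix-closed CCG whose rules have only target restrictions.
\end{theorem}

\begin{proof}
Let $T$ be generated by the sCFTG with start nonterminal~$S$ and the
productions
\begin{align*}
  S &\to M(\ell), & M &\to b(a(\Box,B),B), & M &\to b(M(a(\Box,B)),B), \\
  B &\to \beta(\ell,V(\ell)), & V &\to \omega(\Box,\ell),
    & V &\to \nu(\ell,V(\delta(\Box,\ell))).
\end{align*}
For each $j \geq 0$, the nonterminal~$B$ derives one tree~$B_j$ whose
rightmost path reads $\beta\,\nu^j\,\omega\,\ell$. The left subtree of
its $\omega$-node is a left comb with $j$~labels~$\delta$. A tree
of~$T$ has a leftmost path $v_0,\dotsc,v_{2n}$ that reads
$\ell\,a^nb^n$ from bottom to top, and the right subtrees along this
path are trees~$B_j$. Note that every $\beta$-node is a right child.

Suppose that a CCG as in the statement generates~$T$ via~$\rho$. All
targets and arguments in derivations come from the lexicon. Hence only
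finitely many categories of each arity occur, and only finitely many
occur as secondary categories. Moreover, a subderivation can be
replaced by any other with the same root category.

\emph{Choice of~$j$.} Suppose that the left children of the
$\omega$-nodes of copies of $B_j$ and~$B_{j'}$ have the same category
in two successful derivations. Replacing one by the other shows that
$j = j'$. Thus we can fix~$j$ such that this child is never secondary
in a copy of~$B_j$ in a successful derivation. Starting at the root of
such a copy, repeatedly pass to the primary child. This path is not
the rightmost one, so it uses a forward instance. All categories on it
have the same target. By prefix closure and the absence of other
restrictions, we obtain:
\begin{equation}\label{eq:app}
\parbox{0.85\textwidth}{The target at the root of any copy of~$B_j$ in
a successful derivation permits all forward applications.}
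\end{equation}

\emph{Choice of~$n$.} For each $n \geq 1$, fix a successful derivation
of the tree with leftmost path $v_0,\dotsc,v_{2n}$ all of whose right
subtrees along this path are~$B_j$. By replacement, the categories
at~$v_n$ are different for different~$n$, so their arities are
unbounded. Let $k$ be the maximal degree of a rule. Let $m$ bound the
arities of the lexical, initial, and secondary categories and of the
roots of all derivations that have the size of~$B_j$. Choose~$n$ such
that the arity at~$v_n$ exceeds $m+k$.

Let $[p,q]$ be the maximal interval containing~$n$ such that the
arities at $v_p,\dotsc,v_q$ exceed~$m$. Then $1 \leq p$ and $q < 2n$.
These nodes are not secondary, so the instances at
$v_{p+1},\dotsc,v_{q+1}$ are forward instances. Both children of~$v_p$
have arity at most~$m$, so the arity at~$v_p$ is at most $m+k$. Hence
one of the instances at $v_{p+1},\dotsc,v_n$ raises the arity and is a
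composition. The instance at~$v_{q+1}$ lowers the arity and is an
application. Consequently, for some~$i$ there is a forward composition
at~$v_i$ and a forward application at~$v_{i+1}$, say
\[ x/y \quad y\gamma/z \;\Rightarrow\; x\gamma/z
   \qquad\text{and}\qquad
   x\gamma/z \quad z \;\Rightarrow\; x\gamma. \]

\emph{Rebracketing.} The category $y\gamma/z$ is at the root of a copy
of~$B_j$. By~\eqref{eq:app} it can be applied to~$z$, which
gives~$y\gamma$. By prefix closure, $x/y$ and~$y\gamma$ then combine
to~$x\gamma$. We obtain another successful derivation, in which
$y\gamma/z$ is a left child. Since $\rho(y\gamma/z) = \beta$, its
relabeling does not belong to~$T$, which is a contradiction.
\end{proof}

\section{Strong Equivalence}

Combining Theorems \ref{thm:main} and~\ref{thm:first} with
Theorem~\ref{thm:known}(ii) gives exact characterizations.

\begin{corollary}
For a tree language~$T$, the following statements are equivalent.
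\begin{enumerate}[label=(\roman*)]
\item $T$ is a TAG tree language.
\item $T$ is generated by a CCG.
\item $T$ is generated by a prefix-closed CCG with rules of degree at
  most~$2$ and first-order lexical categories of arity at most~$2$.
\end{enumerate}
If all trees of~$T$ have the same root label, then they are also
equivalent to the next statement.
\begin{enumerate}[label=(\roman*),resume]
\item $T$ is generated by a CCG with the rule system~$\UU$ and the
  single initial atom~$\ff_2$.
\end{enumerate}
\end{corollary}

In this sense $\UU$ simulates every other rule system. On strings the
root labels play no role, so the characterization is unconditional.

\begin{corollary}
The string languages of TAG that do not contain~$\eps$ are exactly the
string languages of CCG with the rule system~$\UU$ and the single
initial atom~$\ff_2$. They are also exactly the string languages of
prefix-closed CCG with rules of degree at most~$2$ and first-order
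lexical categories of arity at most~$2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}(iii), it suffices to generate the set~$L$
of yields of a TAG tree language~$T$. The lexicon~\eqref{eq:lex} pairs
each of its categories~$c$ only with~$\rho(c)$. Hence the string
language of either of our constructions is the set of yields of the
generated trees. This proves the second statement.

For the first, take a spine system for~$T$. Use as initial
nonterminals new copies~$n'$ of the old ones, all with the same label
and with $K_{n'} = K_n \setminus \{\eps\}$. The new system generates
trees with a common root label, and their yields are the words of~$L$
of length at least~$2$. Apply Theorem~\ref{thm:main}, and add the
entry $(a,\ff_2)$ for every word $a \in L$ of length~$1$. These
entries take part in no instance, since $\ff_2$ has no argument and no
lexical category has an atomic argument.
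\end{proof}

This is consistent with the negative result of~\cite{kks15}, which
concerns prefix-closed grammars without target restrictions.

\section{Conclusion}

The strong equivalence of TAG and CCG does not depend on
grammar-specific rules. Five atoms and 40 rules of degree at most~$2$
with only target restrictions serve for all TAG tree languages, and
the grammar is carried by a lexicon without $\eps$-entries. With a
growing set of atoms, first-order categories of arity at most~$2$ and
prefix-closed rules that see only three colors are sufficient. The
degree in both results and the arity in the second are optimal. A
fixed rule system needs higher-order categories, and a rule system
with only target restrictions cannot be prefix-closed if it is to
reach all TAG tree languages.

We do not know the least number of atoms or the least lexical arity
for a fixed rule system. It also remains open whether first-order
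categories and target restrictions alone reach all TAG tree languages
when the set of atoms may grow.

\begin{thebibliography}{99}

\bibitem{abb97}
J.-M.~Autebert, J.~Berstel, and L.~Boasson.
Context-free languages and pushdown automata.
In \emph{Handbook of Formal Languages}, volume~1, pages 111--174.
Springer, 1997.

\bibitem{bal02}
J.~Baldridge.
\emph{Lexically Specified Derivational Control in Combinatory
Categorial Grammar}.
PhD thesis, University of Edinburgh, 2002.

\bibitem{fk00}
A.~Fujiyoshi and T.~Kasai.
Spinal-formed context-free tree grammars.
\emph{Theory of Computing Systems}, 33(1):59--83, 2000.

\bibitem{gre65}
S.~A. Greibach.
A new normal-form theorem for context-free phrase structure grammars.
\emph{Journal of the ACM}, 12(1):42--52, 1965.

\bibitem{kr11}
S.~Kepser and J.~Rogers.
The equivalence of tree adjoining grammars and monadic linear
context-free tree grammars.
\emph{Journal of Logic, Language and Information}, 20(3):361--384, 2011.

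\bibitem{kks10}
M.~Kuhlmann, A.~Koller, and G.~Satta.
The importance of rule restrictions in CCG.
In \emph{Proc.\ 48th Annual Meeting of the ACL}, pages 534--543, 2010.

\bibitem{kks15}
M.~Kuhlmann, A.~Koller, and G.~Satta.
Lexicalization and generative power in CCG.
\emph{Computational Linguistics}, 41(2):187--219, 2015.

\bibitem{kms22}
M.~Kuhlmann, A.~Maletti, and L.~K. Schiffer.
The tree-generative capacity of combinatory categorial grammars.
\emph{Journal of Computer and System Sciences}, 124:214--233, 2022.

\bibitem{ksj18}
M.~Kuhlmann, G.~Satta, and P.~Jonsson.
On the complexity of CCG parsing.
\emph{Computational Linguistics}, 44(3):447--482, 2018.

\bibitem{kuz12}
S.~Kuznetsov.
Lambek grammars with one division and one primitive type.
\emph{Logic Journal of the IGPL}, 20(1):207--221, 2012.

\bibitem{ms22}
A.~Maletti and L.~K. Schiffer.
Strong equivalence of TAG and CCG.
arXiv:2205.07743, 2022. Extended version of the article in
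\emph{Transactions of the Association for Computational Linguistics},
9:707--720, 2021. Statement numbers refer to the arXiv version.

\bibitem{okh12}
A.~Okhotin.
Non-erasing variants of the Chomsky--Sch\"utzenberger theorem.
In \emph{Proc.\ Developments in Language Theory}, LNCS 7410,
pages 121--129. Springer, 2012.

\bibitem{ste00}
M.~Steedman.
\emph{The Syntactic Process}.
MIT Press, 2000.

\bibitem{vw94}
K.~Vijay-Shanker and D.~J. Weir.
The equivalence of four extensions of context-free grammars.
\emph{Mathematical Systems Theory}, 27(6):511--546, 1994.

\bibitem{wei88}
D.~J. Weir.
\emph{Characterizing Mildly Context-Sensitive Grammar Formalisms}.
PhD thesis, University of Pennsylvania, 1988.

\end{thebibliography}

\end{document}
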